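\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hg}{\mathfrak{hg}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\CC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Remark}

\begin{document}

\title{On the Hodge and general Hodge conjectures for products of K3 surfaces and abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the general Hodge conjecture, and in particular the Hodge conjecture, for every product whose factors are K3 surfaces of Picard number at least $17$, surfaces with $p_g=1$ and $q=2$, curves of genus at most $3$, abelian varieties of dimension at most $3$, CM abelian varieties or Fermat hypersurfaces. No relation between the factors is assumed. We also show that, outside one explicit case, the Hodge conjecture for a product of K3 surfaces follows from the algebraicity of the Kuga--Satake correspondence of each factor.
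\end{abstract}

\setcounter{section}{-1}
\section{Notation and preliminaries}

Varieties are smooth and projective over $\C$. Hodge structures are rational and polarisable, and $H^k(Y)=H^k(Y,\Q)$. A complex cohomology class is \textit{algebraic} if it is a $\C$-linear combination of cycle classes, and a linear map is algebraic if such a class induces it. A rational class which is algebraic in this sense is a rational combination of cycle classes.

The \textit{level} of a Hodge structure $M$ is the largest $|p-q|$ with $M^{p,q}\neq0$. The \textit{general Hodge conjecture} for $Y$ \cite{Gro} says that a Hodge substructure of $H^k(Y)$ of level at most $k-2c$ is supported on a closed subset of codimension at least $c$.

We say that $Y$ is \textit{governed} by an abelian variety $A$ if its homological motive is a direct summand of a finite sum of Tate twists of motives of powers of $A$. The Hodge conjecture for all powers of $A$ then implies it for $Y$. This notion is compatible with products. We write $A'\prec A$ if $A'$ is an isogeny factor of a power of $A$; in that case $A$ governs whatever $A'$ governs.

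The Hodge group $Hg(V)$ of a Hodge structure is connected and reductive. We denote its Lie algebra by $\hg(V)$, its derived group by $D(V)$, and the Lie algebra of $D(V)$ by $\dd(V)$. Let $h\in\hg(V)_\C$ be the element acting as $p-q$ on $V^{p,q}$, and let $\delta$ be its component in $\dd(V)_\C$. Both are semisimple, and $h-\delta$ is central. For an abelian variety these notations refer to $V=H^1(A)$. We call $V$, or $A$, \textit{CM} if $\dd=0$. A \textit{constituent} of a rational representation is an irreducible summand of its complexification. The set of constituents is stable under $\mathrm{Aut}(\C)$.

For a K3 surface $X$, let $T=T(X)\subset H^2(X)$ be the transcendental part. Its endomorphism field $E$ is totally real or CM \cite{Zarhin}. Let $E_0$ be the largest totally real subfield of $E$, and put $m=\dim_ET$. Let $C$ be the full Clifford algebra of $T$, and $\KS(X)$ the Kuga--Satake variety with $H^1(\KS(X))=C$. We say that $X$ has the \textit{Kuga--Satake property} if left multiplication
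$$\kappa:T\longrightarrow\End(C)\subset H^\bullet(\KS(X)\times\KS(X))$$
is algebraic. Writing $C=C^+\oplus C^+v_0$ with $v_0\in T$ non-isotropic, one sees that this is the usual Kuga--Satake Hodge conjecture for $X$ \cite{vG}.

We shall use the following results. The first two are recent preprints.

\begin{theorem}\label{cm} {\rm (\cite{CM}; see also \cite{Milne}.)} The Hodge conjecture holds for CM abelian varieties.
\end{theorem}

\begin{theorem}\label{markman} {\rm (\cite[1.5.1, 1.6.1]{Markman}.)} For every imaginary quadratic field, the Weil classes on a polarised abelian sixfold of Weil type with discriminant $-1$ are algebraic. The Hodge conjecture holds for abelian fourfolds.
\end{theorem}

\begin{theorem}\label{floccari} {\rm (\cite[Theorem 5.11]{Floccari}.)} Let $U$ be the rational hyperbolic plane. If $T(X)$ embeds isometrically in $U^3\oplus\langle-d\rangle$ for some integer $d>0$, then $X$ has the Kuga--Satake property.
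\end{theorem}

\begin{theorem}\label{abdulali} {\rm (\cite{Ab2}.)} An effective CM Hodge structure of weight $k$ embeds in $H^k(B)$ for some CM abelian variety $B$.
\end{theorem}

\begin{prop}\label{tannaka} {\rm (\cite{Lieberman}, \cite{Jannsen}; see \cite[Ch.~6]{Andre}.)} Let $A$ be an abelian variety. Its K\"unneth projectors are algebraic. If $G(A)\subset GL(H^1(A))$ is the subgroup fixing all algebraic classes on all powers of $A$, then every $G(A)$-invariant class on a power of $A$ is algebraic.
\end{prop}

\section{Introduction}

Ram\'on Mar\'i \cite{RM} proved the Hodge conjecture for all products of surfaces with $p_g=1$, $q=2$, by reducing it to products of abelian varieties of dimension at most two. He also treated the powers of one K3 surface whose field $E$ is CM. That argument uses the algebraicity of Hodge isometries, for which see \cite{Buskin}. Behind both results lies the problem of arbitrary products of surfaces of geometric genus one.

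Later progress has mostly concerned powers of a single variety. Floccari \cite{Floccari} proved the Hodge conjecture for the powers of each surface in Theorem \ref{floccari}. The preprint \cite{Quad} shows that the Kuga--Satake property of a K3 surface implies the Hodge and general Hodge conjectures for its powers. For two surfaces with that property, Varesco \cite{Varesco} showed that Hodge similarities are algebraic. Proofs of the Kuga--Satake property for all K3 surfaces, and of the Hodge conjecture for all their products, were announced in October 2026 but were withdrawn \cite{Withdrawn}. We use no result of those two manuscripts.

In this article the factors are allowed to be different, and to be of different kinds.

\begin{theorem}\label{A}
The general Hodge conjecture holds for every finite product whose factors are taken from the following list:
\begin{enumerate}
\item[(a)] K3 surfaces of Picard number at least $17$, and more generally K3 surfaces with the Kuga--Satake property such that $E_0=\Q$ or $m=1$;
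\item[(b)] surfaces with $p_g=1$, $q=2$, and surfaces with $p_g=0$, $q\leq3$;
\item[(c)] curves of genus at most $3$, and abelian varieties of dimension at most $3$;
\item[(d)] CM abelian varieties and Fermat hypersurfaces.
\end{enumerate}
\end{theorem}

For the usual Hodge conjecture the list can be enlarged. Call a K3 surface \textit{exceptional} if $E_0\neq\Q$ and $\dim_{E_0}T=4$. Its Picard number is then $2$, $6$, $10$ or $14$. Call a simple abelian variety \textit{bad} if it is
\begin{itemize}
\item a fourfold with $\End^0=\Q$ and $Hg\neq Sp_8$ (Mumford's type), or
\item a fourfold for which $\End^0$ is a quartic CM field, or
\item a fivefold for which $\End^0$ is an imaginary quadratic field acting with signature $(4,1)$.
\end{itemize}

\begin{theorem}\label{B}
The Hodge conjecture holds for every finite product whose factors are taken from (a)--(d) and from
\begin{enumerate}
\item[(e)] abelian varieties of dimension at most $5$ with no bad simple factor;
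\item[(f)] K3 surfaces with the Kuga--Satake property,
\end{enumerate}
provided that the exceptional K3 factors, if any, all have isomorphic Hodge structures $T$.
\end{theorem}

Item (f) contains all the surfaces of Theorem \ref{floccari}, including those with real multiplication, and none of these is exceptional. By \cite{Quad} it also contains the surfaces for which $T$ embeds in $U^2\oplus\langle-1\rangle^4$.

These theorems fall short of the full problem. We prove no new case of the Kuga--Satake property, so the Hodge conjecture for arbitrary products of K3 surfaces remains open. What we show is that the cycles quoted in Section 0, together with divisors, account for all Hodge classes on the above products and give the predicted supports in Theorem \ref{A}.

The method is to replace the Hodge conjecture by a stronger property, which we call tameness: all invariants of the \textit{derived} Hodge group come from CM abelian varieties. This passes to products of varieties whose derived groups are independent. We then show that, within our list, any dependence forces one variety to be a factor of a power of another.

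The use of Goursat's lemma and invariant theory follows Ribet \cite{Ribet}, Hazama \cite{Hazama}, Moonen--Zarhin \cite{MZ2} and \cite{RM}. The passage to the general conjecture follows Abdulali's method of domination \cite{Ab1}. The idea of controlling the central tori of a product of K3 surfaces by Theorem \ref{cm} appears in \cite{Withdrawn}. That manuscript also points out a sign ambiguity for low-rank factors sharing an $\fsl_2$, which it addresses with additional cycles. Our hypothesis on exceptional surfaces avoids it.

\section{Products of abelian varieties}

\subsection{Tame varieties}

For a variety $Y$, let $\CC(Y)\subset H^\bullet(Y)$ be the sum of the images of all rational algebraic correspondences from CM abelian varieties, a point included. It contains the algebraic classes. The spaces $\CC(Y)_\C$ are preserved by exterior products and by algebraic maps.

Every Hodge class in $\CC(Y)$ is algebraic. Indeed, $\CC(Y)$ is the image of finitely many correspondences. By semisimplicity the class lifts to Hodge classes on their sources, and Theorem \ref{cm} applies.

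We call an abelian variety $A$ \textit{tame} if
$$H^\bullet(A^n)^{D(A)}\subset\CC(A^n)\quad\mbox{for all }n.$$
We say that $A$ and $A'$ are \textit{linked} if there are simple ideals of the $\Q$-Lie algebras $\dd(A)$ and $\dd(A')$, and an isomorphism between them which matches the components of $\delta$.

\begin{prop}\label{product}
Let $A_1,\dots,A_r$ be tame and pairwise unlinked, let $B$ be CM, and put $A=A_1\times\cdots\times A_r\times B$. Then $D(A)=\prod D(A_i)$, and the Hodge conjecture holds for all powers of $A$.
\end{prop}
{\bf Proof:} The algebra $\dd(A)$ embeds in $\prod\dd(A_i)$. It surjects onto each factor, compatibly with $\delta$. A simple ideal of $\dd(A)$ therefore maps either to zero or isomorphically onto a simple ideal of $\dd(A_i)$. By hypothesis the second case occurs for only one $i$. Hence $\dd(A)=\prod\dd(A_i)$, and the same holds for the connected groups. A Hodge class on $A^n$ then lies in
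$$H^\bullet(A_1^n)^{D(A_1)}\otimes\cdots\otimes H^\bullet(A_r^n)^{D(A_r)}\otimes H^\bullet(B^n)\subset\CC(A^n),$$
so it is algebraic. $\blacksquare$

\medskip
The next lemma will take care of linked varieties.

\begin{lemma}\label{rigid}
Let $\dd(A)\to\dd(A')$ be a surjection sending $\delta$ to $\delta$, and regard $H^1(A')$ as a $\dd(A)$-module. Suppose that each of its constituents occurs in $H^1(A)$, and that $\delta$ is non-zero on each. Then $A'\prec A$.
\end{lemma}
{\bf Proof:} There is a rational $\dd(A)$-linear injection $H^1(A')\to H^1(A)^{\oplus N}$. We show that it commutes with $h$.

Let $M$ be a constituent of $H^1(A')$. On an $M$-isotypic component $M\otimes P$ of either side we have $h=\delta\otimes1+1\otimes z$ with $z$ semisimple. On $M$ the operator $\delta$ is semisimple, traceless and non-zero, so it has two eigenvalues $a<b$. The eigenvalues of $h$ are $\pm1$. Hence each eigenvalue $\zeta$ of $z$ satisfies $a+\zeta=-1$ and $b+\zeta=1$. Thus $z$ is a scalar depending only on $M$, and the injection is a morphism of Hodge structures. $\blacksquare$

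\subsection{Standard varieties}

We call a simple abelian variety $A$ \textit{standard} if it is of one of the following types.
\begin{enumerate}
\item[(S)] $\hg(A)_\C$ is a product of symplectic algebras, and each constituent of $H^1(A)$ is the standard representation of one factor.
\item[(U)] $\End^0(A)$ is an imaginary quadratic field $K$, acting with signature $(p,q)$ equal to $(2,1)$, $(2,2)$, $(3,1)$ or $(3,2)$. Moreover $\dd(A)_\C=\fsl(W)$, where $H^1(A,\C)=W\oplus W^*$ is the decomposition into eigenspaces of $K$.
\item[(O)] $\dim A=4$ and $\End^0(A)$ is a definite quaternion algebra over $\Q$. Moreover $\hg(A)_\C=\fso_4$, acting by two copies of the standard representation.
\end{enumerate}

The Hodge groups of simple abelian varieties of dimension at most five are known; see \cite{MZ1}, \cite[\S2]{MZ2} and \cite{Ribet}. In our terms the classification reads as follows.

\begin{prop}\label{classif}
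A simple abelian variety of dimension at most $5$ is CM, standard or bad. In dimension at most $3$ it is CM, of type (S), or of type (U) with signature $(2,1)$.
\end{prop}

For a standard variety, $\hg$ is semisimple except in type (U) with $p\neq q$. In every type $\delta$ is non-zero on each constituent of $H^1$.

The algebra $\dd$ is always simple over $\Q$. In type (S) this holds because the constituents of a simple Hodge structure are conjugate. In type (O), $h$ has only two eigenvalues on the standard representation of $\fso_4=\fsl_2\times\fsl_2$, so it lies in one factor. That factor cannot be defined over $\Q$, by the minimality of the Hodge group.

\begin{prop}\label{standardtame}
Standard abelian varieties are tame.
\end{prop}
{\bf Proof:} Since $D(A)$ is reductive, its invariants in $H^\bullet(A^n,\C)$ are spanned by pull-backs, under maps $A^n\to A^k$, of invariants in $H^1(A,\C)^{\otimes k}\subset H^k(A^k,\C)$.

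By the first fundamental theorem of invariant theory, these are spanned by permuted tensor products of invariants of degree two and, in types (U) and (O), of determinants. The invariants of degree two are fixed by all of $Hg(A)$. They are therefore algebraic by the Lefschetz $(1,1)$ theorem. This settles type (S).

For a subspace $W\subset H^1(A,\C)$ of dimension $g$, the determinant in $W^{\otimes g}$ is obtained from $\bigwedge^gW\subset H^g(A,\C)$ by pulling back along the sum map $A^g\to A$ and taking a K\"unneth component. Both operations are algebraic.

In type (O), the copies of the standard representation are identified with one another by elements of $\End^0(A)\otimes\C$. So it is enough to consider $\bigwedge^4W$ for one copy $W$. This line is fixed by $Hg(A)$, and is algebraic by Theorem \ref{markman}.

In type (U) we enlarge $A$ to a variety of Weil type, a device going back to Schoen \cite{Schoen}. Put $g=p+q\leq5$, and let $J$ be an elliptic curve with complex multiplication by $K$. Let $K$ act on $J^{6-g}$ with signature $(3-p,3-q)$. With a product polarisation, $A\times J^{6-g}$ is a sixfold of Weil type. Its hermitian form has signature $(3,3)$, hence negative determinant. Multiplying the polarisation of one elliptic factor by a positive integer multiplies this determinant by that integer. We may therefore assume that the discriminant is $-1$.

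By Theorem \ref{markman} the line $\bigwedge^gW\otimes\bigwedge^{6-g}W_J$ is algebraic, where $W_J\subset H^1(J^{6-g},\C)$ is the matching eigenspace. A generator, viewed as a correspondence from $J^{6-g}$ to $A$, has image $\bigwedge^gW$. Thus this line and its conjugate $\bigwedge^gW^*$ lie in $\CC(A)_\C$. $\blacksquare$

\begin{lemma}\label{standardlinked}
Two linked standard varieties are isogenous.
\end{lemma}
{\bf Proof:} The pair $(\dd_\C,\delta)$ determines the type. Indeed, only type (U) has a factor $\fsl_n$ with $n\geq3$, and only type (O) has a factor in which $\delta$ has zero component. Within each type, $\dd_\C$ determines the set of constituents of $H^1$. Lemma \ref{rigid} now applies. $\blacksquare$

\section{The case of K3 surfaces}

Let $X$ be a K3 surface and $A=\KS(X)$. The group $Hg(A)\subset\mathrm{Spin}(T)$ acts on $C$ by left multiplication. It contains $-1$ and surjects onto $Hg(T)$, so $\hg(A)=\hg(T)$. Let $\sigma$ run through the embeddings of $E_0$, and let $\sigma_0$ be the one given by the action on $T^{2,0}$. Zarhin's theorem \cite{Zarhin} gives the following two cases.

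\medskip
\noindent\textit{$E$ totally real.} Here $m\geq3$ \cite{vG2}, $T_\C=\bigoplus T_\sigma$ and $Hg(T)_\C=\prod SO(T_\sigma)$. The element $h=\delta$ lies in $\fso(T_{\sigma_0})$ and has eigenvalues $2,0,\dots,0,-2$. The constituents of $C$ are all the products $\bigotimes S_\sigma$, with $S_\sigma$ a spin or half-spin representation of $\fso(T_\sigma)$.

\medskip
\noindent\textit{$E$ a CM field.} Here $T_\C=\bigoplus(V_\sigma\oplus V_\sigma^*)$ with $\dim V_\sigma=m$, and $Hg(T)_\C=\prod GL(V_\sigma)$. The element $h$ lies in $\mathfrak{gl}(V_{\sigma_0})$ and has eigenvalues $2,0,\dots,0$. The module $C_\C$ is a sum of copies of
\begin{equation}\label{spinor}
\bigotimes_\sigma\Big(\textstyle\bigwedge^\bullet V_\sigma\otimes(\det V_\sigma)^{-1/2}\Big).
\end{equation}

\subsection{Kuga--Satake varieties are tame}

The first half of the following proof is close to the result on self-powers in \cite{Quad}. We need the stronger conclusion.

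\begin{prop}\label{kstame}
If $X$ has the Kuga--Satake property, then $A=\KS(X)$ governs $X$ and is tame.
\end{prop}
{\bf Proof:} Let $\pi:\End(C)\to T$ be the adjoint of $\kappa$ for the trace form and the intersection form. Up to sign, the trace form is the Poincar\'e pairing on $A\times A$ composed with the exchange of factors. So $\pi$ is algebraic. The form $\mathrm{tr}(\kappa(v)\kappa(w))$ is a non-zero multiple of the intersection form, hence $\pi\kappa$ is a non-zero scalar. The orthogonal complement of $T$ in $H^\bullet(X)$ is spanned by algebraic classes, so $A$ governs $X$.

We next show that $G(A)=Hg(A)$. Let $g\in G(A)(\C)$. It commutes with the algebraic map $\kappa\pi$, so conjugation by $g$ preserves $\kappa(T_\C)$. It also commutes with every $Hg(A)$-linear endomorphism of $C_\C$, since these form $\End^0(A)\otimes\C$. Among them are the right multiplications and the grading involution. Hence $g$ is left multiplication by an element of the even Clifford group. Let $\bar g\in SO(T_\C)$ be its image.

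Identify $C$ with $\bigwedge^\bullet T$, equivariantly for $SO(T)$. If $\omega\in\bigwedge^\bullet T_\C$ is fixed by $Hg(T)$, then left multiplication by $\omega$ commutes with $Hg(A)$, and hence with $g$. Thus $\bar g$ fixes $\omega$.

If $E$ is totally real, take for $\omega$ a generator of $\bigwedge^mT_\sigma$. It follows that $\bar g$ preserves $T_\sigma$ and has determinant $1$ on it. If $E$ is CM, take for $\omega$ the bivector of the skew endomorphism equal to $1$ on $V_\sigma$, to $-1$ on $V_\sigma^*$ and to $0$ elsewhere. It follows that $\bar g$ preserves $V_\sigma$ and $V_\sigma^*$.

In both cases $\bar g\in Hg(T)(\C)$, so $g$ is a scalar multiple of an element of $Hg(A)(\C)$. The scalar fixes a polarisation class and is therefore $\pm1$. This proves $G(A)=Hg(A)$. By Proposition \ref{tannaka}, the Hodge conjecture holds for all powers of $A$.

If $E$ is totally real, then $D(A)=Hg(A)$ and tameness follows. Suppose that $E$ is CM, and let $A_0$ be the CM isogeny factor of $A$ with $H^1(A_0)=C^{D(A)}$. We claim that $Hg(A)/D(A)$ acts faithfully on $H^1(A_0)$.

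An element $g\in Hg(A)(\C)$ lying over $(g_\sigma)$ acts on (\ref{spinor}) as $\lambda\cdot\bigotimes\bigwedge^\bullet g_\sigma$ for some scalar $\lambda$. The line of degree zero and the lines $\bigwedge^mV_\sigma$ are fixed by $D(A)$. If $g$ fixes them, then $\lambda=1$ and $\det g_\sigma=1$ for all $\sigma$. There is then an element of $D(A)(\C)$ over $(g_\sigma)$. It also has $\lambda=1$, so it equals $g$. This proves the claim.

Since $H^1(A_0)$ is faithful and self-dual, $H^k(A^n)^{D(A)}$ is a quotient of a sum of Tate twists of tensor powers of $H^1(A_0)$. The quotient maps are algebraic, by the Hodge conjecture for powers of $A$. Hence $H^k(A^n)^{D(A)}\subset\CC(A^n)$. $\blacksquare$

\subsection{Varieties linked to a Kuga--Satake variety}

\begin{lemma}\label{sameT}
If $T(X)\cong T(X')$ as Hodge structures, not necessarily isometrically, then $\KS(X)$ and $\KS(X')$ are isogenous.
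\end{lemma}
{\bf Proof:} Identify the two Hodge Lie algebras. Let $\pm\mu_1,\dots,\pm\mu_s$ be the weights of $T$, with one further zero weight if $\dim T$ is odd. Both Clifford algebras are semisimple modules with weights $\frac12(\pm\mu_1\pm\cdots\pm\mu_s)$, each choice of signs being counted $2^{\dim T-s}$ times. So they are isomorphic as rational modules, and hence as Hodge structures. $\blacksquare$

\medskip
By a \textit{block} we mean a standard variety, or a variety $\KS(X)$ for which either $E$ is totally real and $m\neq4$, or $E$ is CM and $m\geq3$. The algebra $\dd$ of a block is simple over $\Q$.

\begin{prop}\label{absorb}
Let $X$ be any K3 surface and let $A'$ be a block linked to $A=\KS(X)$. Then $A'\prec A$.
\end{prop}
{\bf Proof:} The link gives a surjection $\dd(A)\to\dd(A')$ respecting $\delta$. Let $M=\bigotimes M_\sigma$ be a constituent of the $\dd(A)$-module $H^1(A')$.

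Suppose first that $E$ is totally real. We claim that $\hg(A')$ is semisimple. Otherwise $\dd(A')_\C$ is a power of $\fsl_n$ with $n\geq3$, and the eigenvalue $2$ of $\mathrm{ad}\,\delta$ has multiplicity $pq$, where $p+q=n$ and $p\neq q$. But $\fso_m$ has such a factor only for $m=6$. In that case $n=4$ and the multiplicity is $m-2=4$, which forces $p=q=2$. This proves the claim.

Hence $\delta$ has eigenvalues $\pm1$ on $M_{\sigma_0}$. In the usual coordinates, the first coordinate of every weight of $M_{\sigma_0}$ is $\pm\frac12$. By Weyl group invariance so is every coordinate, and $M_{\sigma_0}$ is a spin or half-spin representation. Applying this to the conjugates of $M$, we get the same conclusion for every $M_\sigma$. Thus $M$ occurs in $C$, and Lemma \ref{rigid} applies.

Suppose now that $E$ is CM; then $m\geq2$. If $M_{\sigma_0}$ has highest weight $(\mu_1,\dots,\mu_m)$, the extreme eigenvalues of $\delta$ on it differ by $2(\mu_1-\mu_m)$. This difference is at most $2$, so $M_{\sigma_0}$ is an exterior power of $V_{\sigma_0}$. By conjugation every $M_\sigma$ is an exterior power of $V_\sigma$, and $M$ occurs in (\ref{spinor}). If $A'$ is standard, or comes from a K3 surface with totally real field, then $\delta$ is non-zero on $M$. Lemma \ref{rigid} applies again.

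There remains the case $A'=\KS(X')$ with $E'$ a CM field and $m'\geq3$. Now $\dd(A)\cong\dd(A')$, so $m=m'$. Both $T(X)_\C$ and $T(X')_\C$ are the sum, over the simple factors of $\dd(A)_\C$, of the standard representation and its dual. Choose a rational $\dd(A)$-linear isomorphism $T(X)\to T(X')$.

On each constituent $h-\delta$ is a scalar, and $h$ has a kernel of dimension at least $m-1$. Since $m\geq3$, this determines the scalar. So our isomorphism commutes with $h$, and Lemma \ref{sameT} concludes the proof. $\blacksquare$

\subsection{The Hodge conjecture for products}

\begin{lemma}\label{small}
If $X$ is not exceptional and $\KS(X)$ is not a block, then every simple factor of $\KS(X)$ is CM or of type (S).
\end{lemma}
{\bf Proof:} There are three cases. If $m=1$, then $\KS(X)$ is CM. If $E=\Q$ and $m=4$, the constituents of $C$ are the standard representations of the two factors of $\fso_4=\fsl_2\times\fsl_2$. If $E$ is imaginary quadratic and $m=2$, then (\ref{spinor}) consists of two characters and of $V\otimes(\det V)^{-1/2}$. On the latter, $\mathfrak{gl}_2$ acts through the standard representation of $\fsl_2$. $\blacksquare$

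\begin{theorem}\label{main}
Let $A$ be a product of CM abelian varieties, standard varieties and varieties $\KS(X_i)$. Assume that every $X_i$ has the Kuga--Satake property, and that the exceptional $X_i$ have isomorphic Hodge structures $T$. Then
$$A\prec A_1\times\cdots\times A_r\times B,$$
where $B$ is CM and the $A_j$ are tame and pairwise unlinked. Each $A_j$ is of type (S), or is one of the given factors and is either a block or the Kuga--Satake variety of an exceptional surface. In particular, the Hodge conjecture holds for all powers of $A$.
\end{theorem}
{\bf Proof:} By Lemmas \ref{sameT} and \ref{small} we may assume that $A$ is the product of a CM variety $B$, of blocks, and of at most one $\KS(X)$ with $X$ exceptional.

List the exceptional factor first, then the Kuga--Satake blocks, then the standard blocks. Go through the list, discarding each variety that is linked to one already retained. By Proposition \ref{absorb} and Lemma \ref{standardlinked}, a discarded variety is an isogeny factor of a power of a retained one. The retained varieties are pairwise unlinked, and they are tame by Propositions \ref{standardtame} and \ref{kstame}. The last assertion follows from Proposition \ref{product}. $\blacksquare$

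\begin{lemma}\label{seventeen}
A K3 surface of Picard number at least $17$ has the Kuga--Satake property, and satisfies $E_0=\Q$ or $m=1$.
\end{lemma}
{\bf Proof:} We have $\dim T\leq5$. Adding negative squares, we embed $T$ in a form of signature $(2,3)$. By Meyer's theorem this form is isotropic, so it is $U\oplus\langle a,-b,-d\rangle$ with $a,b,d$ positive integers. Since $U$ represents every rational number, it embeds in $U^3\oplus\langle-d\rangle$, and Theorem \ref{floccari} applies. If $E_0\neq\Q$ and $m>1$, then $\dim T\geq6$ for $E$ totally real and $\dim T\geq8$ for $E$ CM. $\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{B}:} We name an abelian variety governing each factor.
\begin{itemize}
\item A curve is governed by its Jacobian.
\item A surface with $p_g=0$ is governed by its Albanese variety, by \cite{Murre} and the Lefschetz $(1,1)$ theorem.
\item A surface with $p_g=1$, $q=2$ is governed by a product of abelian surfaces and elliptic curves \cite[\S2]{RM}.
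\item A Fermat hypersurface is governed by the Jacobian of the Fermat curve of the same degree, by the inductive structure of \cite{SK}. This Jacobian is CM.
\item The K3 surfaces in (a) and (f) are governed by their Kuga--Satake varieties, by Lemma \ref{seventeen} and Proposition \ref{kstame}.
\end{itemize}
By Proposition \ref{classif}, the product is therefore governed by a variety $A$ as in Theorem \ref{main}. $\blacksquare$

\section{The general Hodge conjecture}

Let $Y$ be a product as in Theorem \ref{A}. By the preceding proof, $Y$ is governed by a variety $A=A_1\times\cdots\times A_r\times B$ as in Proposition \ref{product}. Each $A_j$ is of type (S), or of type (U) with signature $(2,1)$, or a Kuga--Satake block with $E_0=\Q$. Put $H=H^1(A)$.

For an irreducible representation $R$ of $\dd(A)_\C$, let $w(R)$ be half the difference between the largest and the smallest eigenvalue of $\delta$ on $R$.

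\begin{lemma}\label{width}
The representation $R$ occurs in $H_\C^{\otimes w(R)}$. Moreover $w({}^\tau R)=w(R)$ for all $\tau\in\mathrm{Aut}(\C)$.
\end{lemma}
{\bf Proof:} Choose positive roots for which $\delta$ is dominant. The extreme eigenvalues of $\delta$ are its values on the highest and lowest weights, so $w$ is additive in the highest weight. Every irreducible representation occurs in the corresponding tensor product of fundamental ones. So it suffices to prove the first assertion for the fundamental representations of each simple factor of $\dd(A)_\C=\prod\dd(A_j)_\C$.
\begin{itemize}
\item In type (S), the $i$-th fundamental representation lies in the $i$-th exterior power of the standard one, and has $w=i$.
\item In type (U) with signature $(2,1)$, the fundamental representations are $W$ and $W^*$. They have $w=1$.
\item For $\KS(X)$ with $E=\Q$, the spin or half-spin representations have $w=1$ and occur in $C_\C$. The other fundamental representations are exterior powers of $T_\C$. They have $w=2$ and occur in $\End(C_\C)\cong C_\C^{\otimes2}$.
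\item For $\KS(X)$ with $E$ imaginary quadratic, the fundamental representations are the $\bigwedge^iV$ with $0<i<m$. They have $w=1$ and occur in (\ref{spinor}).
\end{itemize}
Since $H$ is rational, ${}^\tau R$ also occurs in $H_\C^{\otimes w(R)}$. Hence $w({}^\tau R)\leq w(R)$, and equality follows by symmetry. $\blacksquare$

\begin{prop}\label{dominate}
Let $M\subset H^k(Y)$ be a simple Hodge substructure of level $\ell=k-2c$. Then $M(c)$ embeds in $H^\ell(A^w\times B')$ for some $w\geq0$ and some CM abelian variety $B'$.
\end{prop}
{\bf Proof:} Since $A$ governs $Y$, we may regard $M$ as a representation of $Hg(A)$ on which $h$ acts by $p-q$. Let $M_1$ be a constituent. Its restriction $R$ to $\dd(A)_\C$ is irreducible; put $w=w(R)$. By Lemma \ref{width}, some $Hg(A)_\C$-submodule $R_1\subset H_\C^{\otimes w}$ restricts to $R$. Then
$$M_1\cong R_1\otimes\psi$$
for a character $\psi$ of the torus $Hg(A)/D(A)$.

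The eigenvalues of $h$ on a conjugate ${}^\tau R_1$ lie in $[-w,w]$. By Lemma \ref{width} the extreme ones differ by $2w$, so both $w$ and $-w$ occur. Let $n_\tau$ be the integer by which $h$ acts on ${}^\tau\psi$. The constituents of $M$ are the conjugates ${}^\tau R_1\otimes{}^\tau\psi$, whence
\begin{equation}\label{level}
\ell=w+\max_\tau|n_\tau|.
\end{equation}

Let $N$ be the simple rational representation of $Hg(A)/D(A)$ having $\psi$ as a constituent. The $n_\tau$ all have the same parity, because $(-1)^{n_\tau}$ is the value of $\psi$ at the rational element $-1\in Hg(A)$. By (\ref{level}), $N$ is therefore an effective CM Hodge structure of weight $\ell-w$. It is polarisable, since it occurs up to a Tate twist in a tensor power of $H$. By Theorem \ref{abdulali} it embeds in $H^{\ell-w}(B')$ with $B'$ CM.

The simple representation $M$ has a constituent in common with $H^{\otimes w}\otimes N$, so it embeds there. Comparing weights, we get morphisms of Hodge structures
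$$M(c)\hookrightarrow H^{\otimes w}\otimes N\hookrightarrow H^\ell(A^w\times B').\qquad\blacksquare$$

\medskip
\noindent{\bf Proof of Theorem \ref{A}:} It is enough to show that $M$ as above is supported in codimension $c$. Put $A'=A^w\times B'$ and $a=\dim A'$. Since $M(c)$ has level $\ell$, the variety $A'$ carries a non-zero holomorphic $\ell$-form, so $a\geq\ell$.

By Proposition \ref{dominate}, semisimplicity and the hard Lefschetz theorem, there is a surjection $H^{2a-\ell}(A')\to M$ which is a morphism of Hodge structures up to a Tate twist. The variety $A'\times Y$ is governed by $A\times B'$. By Proposition \ref{product}, the surjection is therefore algebraic.

Let $Z\subset A'$ be a smooth complete intersection of dimension $\ell$. The Gysin map $H^\ell(Z)\to H^{2a-\ell}(A')$ is surjective by the weak Lefschetz theorem. Composing, we find a cycle $\Gamma$ on $Z\times Y$ with
$$\Gamma_*H^\ell(Z)=M\subset H^{\ell+2c}(Y).$$
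This cycle has codimension $\ell+c$, hence dimension $\dim Y-c$. The image of its support in $Y$ is a closed subset of codimension at least $c$, and it supports $M$. $\blacksquare$

\begin{obs}
{\rm The proofs place no bound on the dimension of the factors of type (S). So both theorems remain true if one also allows any abelian variety of type (S) as a factor, or any curve whose Jacobian has the full symplectic group as Hodge group.}
\end{obs}

\end{document}
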